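# Paying only for entanglement: Optimal nearest-neighbour circuits for spin-coupled states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin eigenfunctions are useful initial states for simulating strongly correlated electrons, provided that few local gates are needed to load them. On a line of qubits, existing exact circuits use $O(N^2)$ gates for $N$ spin-coupled electrons. Here, we determine the cost of every genealogical configuration state function on a line, up to a universal constant. The optimal number of nearest-neighbour gates is $\Theta(\sum_k\log 2\chi_k)$, where $\chi_k$ is the Schmidt rank across the cut after orbital $k$. Our circuits attain this count in depth $O(N)$. They are exact and unitary, and use only the $2N$ spin-orbital qubits. In particular, the singlet that describes the dissociation of a multiple bond costs $\Theta(N\log N)$ gates, and no state in the genealogical basis costs asymptotically more. The construction rests on a closed-form representation of a block of Clebsch–Gordan steps in terms of spin coherent states.

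## I. Introduction

Quantum algorithms for electronic structure need an initial state that overlaps well with the target eigenstate. When many electrons occupy open-shell orbitals, a single determinant is often inadequate. A configuration state function (CSF) builds in the spin coupling of these electrons, and can be accurate where no short determinant expansion is.

Marti-Dafcik, Burton and Tew [1] made this observation the basis of a state preparation method. They considered the singlet $|\mathcal O^{N,1}_{0,0}\rangle$ formed from two ferromagnetic blocks of $N/2$ electrons. Using the Dicke circuits of Bärtschi and Eidenbenz [2], they prepared it exactly with $O(N^2)$ gates and depth $O(N)$. Their compilation to a line of qubits has about $\frac{23}{4}N^2$ CNOT gates and depth $O(N^2)$. They left the preparation of general spin eigenfunctions open.

Two later developments frame our work. Tao, Wang and Zuo [3] extended the Dicke circuits to arbitrary spin couplings. For genealogical CSFs they obtain depth $O(N)$, still with $O(N^2)$ gates. Huang *et al.* [4] prepared Dicke states with $O(N)$ gates in depth $O(\log N)$, but allowed gates between arbitrary pairs of qubits. Routing those gates along a line gives a quadratic bound again.

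On a line, entanglement across a cut can only be created by gates that cross it. Summing over cuts gives a lower bound on the gate count [5]. For a generic matrix product state this bound is very weak, because a bond of dimension $\chi$ carries only $\log\chi$ qubits while its tensor has of order $\chi^2$ parameters.

In this work, we show that the entanglement bound is attained, up to a constant factor, by every genealogical CSF. These states form a complete orthonormal basis of spin eigenfunctions [6]. They include Dicke states and both families of Ref. [1].

In Sec. II, we fix the notation and compute the Schmidt ranks. Section III states the result. We construct the circuits in Sec. IV and prove their optimality in Sec. V. Gate-level decompositions are given in the appendices.

## II. Background and conceptual framework

### A. Encoding and circuit model

We consider $N$ singly occupied orbitals, called *sites*. Each has two qubits, with Jordan–Wigner states $|\alpha\rangle=|10\rangle$ and $|\beta\rangle=|01\rangle$. The $2N$ qubits lie on a line, site by site, and start in $|0\rangle$. A gate is any unitary on one qubit or on two adjacent qubits, so it costs at most three CNOTs. As in Ref. [1], rotation angles are arbitrary real numbers. Logarithms are to base two.

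We first prepare the spin function on the first qubit of each site, the *data qubit*, with $|\alpha\rangle=|1\rangle$ and $|\beta\rangle=|0\rangle$. The second qubits serve as *work qubits* and are returned to zero. A final layer flips each work qubit whose data qubit is zero. This is the spin-to-Fock mapping of Ref. [1].

### B. Configuration state functions

A genealogical CSF $|\Phi\rangle$ is specified by a projection $M$ and by the spins $S_k$ of the first $k$ electrons, where $S_0=0$ and $S_k=S_{k-1}\pm\frac12\ge0$. We take $M\ge0$, since flipping all spins reverses $M$.

Let $d_k=2S_k\le k$, and let $|k;b\rangle$ be the state of the first $k$ spins with projection $S_k-b$. With $d=d_k$ and $a=d-b$, the Clebsch–Gordan recursion reads

$$|k;b\rangle=\sqrt{\tfrac ad}\,|k{-}1;b\rangle|\alpha\rangle+\sqrt{\tfrac bd}\,|k{-}1;b{-}1\rangle|\beta\rangle\qquad(d_{k-1}=d-1),\tag{1a}$$

$$|k;b\rangle=\sqrt{\tfrac{a+1}{d+2}}\,|k{-}1;b\rangle|\beta\rangle-\sqrt{\tfrac{b+1}{d+2}}\,|k{-}1;b{+}1\rangle|\alpha\rangle\qquad(d_{k-1}=d+1).\tag{1b}$$

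We call $k$ a *removal site* in the first case and an *addition site* in the second. The target is $|\Phi\rangle=|N;b_N\rangle$ with $b_N=S_N-M$. We put $a_N=S_N+M\ge b_N$.

Dicke states have $d_k=k$. The state $|\mathcal O^{N,1}_{0,0}\rangle$ has $d_k=\min(k,N-k)$.

### C. Schmidt ranks

Let $A_k$ and $R_k$ count the addition and removal sites among $k+1,\dots,N$. Iterating Eq. (1) gives $|\Phi\rangle=\sum_b|k;b\rangle|\phi_b\rangle$. The vectors $|\phi_b\rangle$ have different spin projections and are therefore orthogonal. A string of spins fixes the whole sequence of labels $b$, so there are no cancellations. Hence the Schmidt rank $\chi_k$ is the number of labels reachable by steps with nonzero coefficient.

These labels form an interval. An addition leaves the smallest reachable $a$ and the smallest reachable $b$ unchanged. A removal lowers each of them by one, unless it is already zero. Thus

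$$\chi_k=1+d_k-\max(a_N-R_k,0)-\max(b_N-R_k,0).$$

Substituting $d_k=a_N+b_N+A_k-R_k$ gives

$$\chi_k=1+\min\big(d_k,\ b_N+A_k,\ N-k\big).\tag{2}$$

For a singlet this is $\chi_k=2S_k+1$.

## III. This work: overview of results

For a genealogical CSF $|\Phi\rangle$, define

$$\mathcal G=\sum_{k=1}^N\log(2\chi_k).\tag{3}$$

We prove the following statements, with constants independent of $N$, of $M$ and of the coupling path.

1. **Preparation.** A unitary nearest-neighbour circuit on the $2N$ spin-orbital qubits prepares $|\Phi\rangle$ exactly, with $O(\mathcal G)$ gates and depth $O(N)$.
2. **Optimality.** Every nearest-neighbour circuit that prepares $|\Phi\rangle$ has at least $\mathcal G/4$ gates, even if any number of ancillas is inserted into the line.

Equation (2) gives $\mathcal G=O(N\log N)$ in all cases. The lower bound is a standard argument. The new part is the construction that meets it.

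## IV. Quantum circuits for spin eigenfunctions

We generate the spins sequentially [7], from site $N$ down to site $1$, while a binary register holding $b$ travels along the line. The difficulty lies in the rotation angles of Eq. (1), which depend on $b$. References [1–3] apply one rotation per value of $b$, at a cost of order $d$ per site. Circuits based on the Schur or Paldus transform use binary labels [8–11], and reach a cost polylogarithmic in $d$ by approximating the rotations. We need exact amplitudes with only $O(\log d)$ local gates per site.

We therefore treat a block of about $d/32$ sites at once. The block reduces to a single fixed state, rotated collectively by an amount stored in the register. The method combines contravariant symbols [12] with quantum rejection sampling [13] and exact amplitude amplification [14]. Collective rotations followed by amplification also appear in Ref. [4] and in the Clebsch–Gordan transform of Ref. [15].

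We call an operation *$n$-cheap* if it takes $O(n\log n)$ gates and depth $O(n)$ in a window of $O(n)$ qubits. Appendix A shows that the following are $n$-cheap:

- moving a register of $O(\log n)$ qubits;
- rotating $O(n)$ qubits by angles affine in the bits of such a register;
- counting, and arithmetic on $O(\log n)$ bits;
- applying $O(\log n)$ tables, each with $O(n)$ entries.

A *flag* is a qubit that starts in $|0\rangle$ and on which we select the outcome $|0\rangle$. Rotating it multiplies an amplitude by any chosen number in $[0,1]$. Suppose that an $n$-cheap circuit applies $\lambda$ times an isometry when all flags are zero, where $\lambda$ is known and bounded below by a constant. Amplitude amplification then gives an $n$-cheap circuit that applies the isometry exactly, with no measurement.

### A. Mapping to spin coherent states

Consider the $B$ sites $k,k-1,\dots,k-B+1$, and put $d=d_k$ and $d'=d_{k-B}$. Applying Eq. (1) at these sites defines an isometry $T$ from the label $b\le d$ to a label $b'\le d'$ and $B$ spins. Let $\mathcal R$ and $\mathcal A$ be the removal and addition sites of the block.

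Given a string $x$ of $B$ spins, we call a removal site in state $\beta$ a *birth*, and an addition site in state $\alpha$ a *death*. Let $c_i$ be the number of births minus the number of deaths in the block before site $i$ is processed. Define the unnormalized *symbol* $|\sigma\rangle=\kappa|\sigma_0\rangle$, where $\kappa=\prod_{i\in\mathcal R}\sqrt{1+1/d_i}$. We set $\sigma_0(x)=0$ unless births and deaths are equal in number, in which case

$$\sigma_0(x)=\prod_{i\in\mathcal R}\frac{y_i}{d_i+1},\qquad y_i=\begin{cases}1+c_i&\text{at a birth},\\ d_i+1+c_i&\text{otherwise}.\end{cases}\tag{4}$$

If the running count becomes negative, it can only return to zero through a birth with $c_i=-1$. Such strings therefore have $\sigma_0(x)=0$.

Let $z=(u,v)$ range over the unit sphere of $\mathbb C^2$, with normalized invariant measure $dz$. The functions

$$\xi_{d,b}(z)=\sqrt{(d+1)\tbinom db}\;u^{d-b}v^b$$

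are orthonormal. Define $g(z)\in SU(2)$ by $g|\alpha\rangle=\bar u|\alpha\rangle+\bar v|\beta\rangle$ and $g|\beta\rangle=u|\beta\rangle-v|\alpha\rangle$. The identity behind our circuits is

$$\langle b'|T|b\rangle=\int dz\;\overline{\xi_{d',b'}(z)}\;\xi_{d,b}(z)\;g(z)^{\otimes B}|\sigma\rangle .\tag{5}$$

We derive it in three steps.

*Reordering.* Represent $|b\rangle$ by $u^av^b/\sqrt{a!\,b!}$, and declare these monomials orthonormal [16]. Equations (1a) and (1b) are then the operators $D_i/\sqrt{d_i}$ and $X_i/\sqrt{d_i+2}$, with

$$D_i=\partial_u|\alpha\rangle_i+\partial_v|\beta\rangle_i,\qquad X_i=u|\beta\rangle_i-v|\alpha\rangle_i .$$

Thus $T=\hat T/\mathcal N$, where $\hat T$ is the ordered product of the $D_i$ and $X_i$, and $\mathcal N=\prod_{\mathcal R}\sqrt{d_i}\prod_{\mathcal A}\sqrt{d_i+2}$.

The commutator is a singlet:

$$X_{i'}D_i=D_iX_{i'}-|s_{ii'}\rangle,\qquad |s_{ii'}\rangle=|\alpha\rangle_i|\beta\rangle_{i'}-|\beta\rangle_i|\alpha\rangle_{i'} .$$

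Moving all derivatives to the left gives

$$\hat T=\sum_\pi(-1)^{|\pi|}\,|s_\pi\rangle\prod_{i\in\mathcal R\setminus\pi}D_i\prod_{i'\in\mathcal A\setminus\pi}X_{i'} .\tag{6}$$

Here $\pi$ runs over partial matchings of removal sites with addition sites processed later, and $|s_\pi\rangle$ is the product of their singlets.

*Integration.* The term $\pi$ first raises the degree from $d$ to $m_\pi=d+|\mathcal A|-|\pi|$. The adjoints of $\partial_u$ and $\partial_v$ are multiplication by $u$ and $v$. For homogeneous polynomials of degree $m$, the inner product is $\langle f',f\rangle=(m+1)!\int dz\,\overline{f'}f$.

Inside the integral, each $D_i$ therefore becomes $g|\alpha\rangle_i$, and each $X_{i'}$ becomes $g|\beta\rangle_{i'}$. Singlets are invariant under $g\otimes g$. For $f$ and $f'$ of degrees $d$ and $d'$, we obtain

$$\langle f',\hat Tf\rangle=\int dz\,\overline{f'}f\,g^{\otimes B}|\hat\sigma\rangle,\qquad|\hat\sigma\rangle=\sum_\pi(-1)^{|\pi|}(m_\pi+1)!\,|s_\pi\rangle|\alpha\cdots\alpha\rangle_{\mathcal R\setminus\pi}|\beta\cdots\beta\rangle_{\mathcal A\setminus\pi}.\tag{7}$$

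*Resummation.* Equation (6) uses only commutation relations, so it also holds on Laurent polynomials. Apply $\hat T$ to $u^{d+1}v^{-1}$ and extract the coefficient of $u^{d'+1}v^{-1}$. We compute this coefficient in two ways.

In Eq. (6), if some $X_{i'}$ supplies a factor $v$, the result is polynomial in $v$ and contributes nothing. So every $X_{i'}$ supplies $u$, and then every $D_i$ must supply $\partial_u$. The derivatives produce the factor $(m_\pi+1)!/(d'+1)!$. The coefficient is therefore $|\hat\sigma\rangle/(d'+1)!$.

In the original order, the monomial that reaches site $i$ is $u^{d_i+1+c_i}v^{-1-c_i}$. A removal site contributes $-(1+c_i)$ at a birth and $d_i+1+c_i$ otherwise. An addition site contributes $-1$ at a death and $1$ otherwise. The final power of $v$ forces equal numbers of births and deaths, so the signs cancel.

Hence $\hat\sigma(x)=(d'+1)!\prod_{\mathcal R}y_i$ on such strings, and it vanishes on all others. Finally, $|b\rangle$ is represented by $\xi_{d,b}/\sqrt{(d+1)!}$, and

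$$\frac{(d'+1)!}{(d+1)!}=\frac{\prod_{\mathcal A}(d_i+2)}{\prod_{\mathcal R}(d_i+1)} .$$

It follows that $|\hat\sigma\rangle/\big(\mathcal N\sqrt{(d+1)!\,(d'+1)!}\big)=|\sigma\rangle$, which proves Eq. (5).

The resummation is closely related to the factorization theorem for rook polynomials [17]. Products of spin symbols are studied in Ref. [18].

For every block of a Dicke state or of $|\mathcal O^{N,1}_{0,0}\rangle$, no addition follows a removal. The symbol is then a product state.

### B. Exact discretization of the sphere

From here to the end of Sec. IV D, we take $B=\lfloor d/32\rfloor$ and $d\ge d_*$, where $d_*\ge256$ is a sufficiently large absolute constant. Throughout the block, $d_i\ge d/2$.

Let $Q$ be the power of two in $[2d,4d)$. For $0\le j,l<Q$, define

$$\vartheta_j=\frac{(2j+1)\pi}{4Q},\qquad \varphi_l=\frac{2\pi l}{Q},\qquad\omega_j=\frac1Q\Big(1-2\sum_{m=1}^{Q/2}\frac{\cos4m\vartheta_j}{4m^2-1}\Big).\tag{8}$$

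Fejér's first quadrature rule [19] states that $\sum_j\omega_jf(\sin^2\vartheta_j)=\int_0^1f$ for every polynomial $f$ of degree below $Q$. The weights are positive, with $\omega_j\ge1/(Q(Q+1))$.

Give the point $z_{jl}=(\cos\vartheta_j,e^{i\varphi_l}\sin\vartheta_j)$ the weight $\omega_j/Q$. This rule integrates $u^{m-e}v^e\bar u^{m-e'}\bar v^{e'}$ exactly whenever $m<Q$. If $e\ne e'$, both the integral and the sum over $l$ vanish. If $e=e'$, we use Fejér's rule and the fact that $|v|^2$ is uniform on $[0,1]$.

Consequently, the map

$$V_d|b\rangle=\sum_{j,l}\sqrt{\omega_j/Q}\;\xi_{d,b}(z_{jl})\,|j,l\rangle\tag{9}$$

is an isometry, and so is $V_{d'}$. By Eq. (7), the integrand of Eq. (5) is a sum of such monomials, with $m=m_\pi\le d+B<Q$. We obtain the exact factorization

$$T|b\rangle=V_{d'}^\dagger\Big(\sum_{j,l}|j,l\rangle\langle j,l|\otimes g(z_{jl})^{\otimes B}\Big)\big(V_d|b\rangle\otimes|\sigma\rangle\big).\tag{10}$$

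Appendix B gives $d$-cheap unitaries that implement $V_d$ and $V_{d'}$ and return their workspace to zero. The middle operator is also $d$-cheap. Indeed, $g(z_{jl})=R_z(-\varphi_l)R_y(2\vartheta_j)R_z(\varphi_l)$ in the basis $(\alpha,\beta)$, and each angle is affine in the bits of $j$ and $l$.

### C. Preparation of the symbol

The amplitudes in Eq. (4) are linear in each counter value, so comparisons with uniformly distributed integers can produce them exactly. To keep the total loss bounded, we sort strings by their number $r$ of births.

Let $C(r)$ be the least power of two that is at least $\max(r,1)$. On the support of $\sigma_0$, we have $C(r)\le B$ and $2r-C(r)+1\ge0$.

For each power of two $C\le B$, take the product state in which a birth or death at site $i$ has relative amplitude

$$\eta_i=\frac{2\sqrt{dC}}{d_i+1+C}\quad(i\in\mathcal R),\qquad\eta_i=2\sqrt{C/d}\quad(i\in\mathcal A).\tag{11}$$

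Its normalizing factor is $Z_C=\prod_i\sqrt{1+\eta_i^2}$. Define

$$P_C=\prod_{i\in\mathcal R}\Big(1+\frac C{d_i+1}\Big),\qquad\gamma_C=2^{1-C}Z_CP_C,\qquad\Gamma^2=\sum_C\gamma_C^2 .$$

Since $\eta_i^2\le16C/d$ and $B\le d/32$, we have $Z_C\le e^{C/4}$ and $P_C\le e^{C/16}$. Thus $\gamma_C\le2(0.7)^C$ and $\Gamma<2$. Also $\kappa\le e^{1/32}$, so

$$\kappa\Gamma<3.\tag{12}$$

The circuit has four steps.

1. Prepare $\sum_C(\gamma_C/\Gamma)|C-1\rangle$, and then the product state belonging to $C$ on the data qubits. The binary expansion of $C-1$ is a run of ones, so any function of $C$ is affine in these bits.
2. At each removal site, multiply the amplitude by
$$\tau_i=\begin{cases}(1+c_i)/C&\text{at a birth},\\(d_i+1+c_i)/(d_i+1+C)&\text{otherwise}.\end{cases}\tag{13}$$
3. Count births and deaths, and use a flag to require that the counts agree. Multiply the amplitude by $2^{-(2r-C(r)+1)}$, using a table in $r$.
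4. XOR $C(r)-1$ into the register holding $C-1$, and treat its qubits as flags. Uncompute the counts.

Steps 3 and 4 retain only balanced strings with $C=C(r)$. If the running count of such a string is never negative, every $\tau_i$ lies in $[0,1]$. Otherwise one $\tau_i$ is zero, and the values assigned to the others are irrelevant.

Appendix C shows that step 2 is $d$-cheap. The other steps use only the routines of Appendix A.

For a retained string, Eqs. (11) and (13) give

$$\prod_{\text{births, deaths}}\eta_i\;\prod_{\mathcal R}\tau_i=4^r\prod_{\mathcal R}\frac{y_i}{d_i+1+C}=\frac{4^r\sigma_0(x)}{P_C}.$$

With all flags zero, its amplitude is therefore

$$\frac{\gamma_C}{\Gamma Z_C}\cdot\frac{4^r\sigma_0(x)}{P_C}\cdot2^{-(2r-C+1)}=\frac{\sigma(x)}{\kappa\Gamma}.\tag{14}$$

### D. Circuit for one block

Since $d_k\le k$, at least $d$ sites remain unwritten. The block occupies at most $d/32$ of them. The others hold the register and the polylogarithmic workspace.

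We apply the unitary for $V_d$, the circuit of Sec. IV C, the controlled rotations, and the inverse of the unitary for $V_{d'}$. We then select the subspace in which $b'\le d'$ and all flags and workspace qubits are zero. By Eqs. (10) and (14), the resulting map is $T/(\kappa\Gamma)$.

The map $T$ is an isometry, and its prefactor is known and exceeds $1/3$. Amplitude amplification therefore implements $T$ exactly, with $O(d\log d)$ gates and depth $O(d)$.

### E. Nearly polarized states

The block circuit spends $O(\log d)$ gates per site. This is too much when the register explores only a small part of a large multiplet. At cut $k$ we always have

$$b<\mu_k:=1+b_N+A_k .$$

Write $\mu=\mu_k$, and suppose that $d\ge\max(d_*,\mu^4)$.

An addition site needs one table rotation and one controlled increment. Now consider a run of $L\le\mu^2$ removal sites. A string with $w$ spins $\beta$ changes $b$ to $b-w$, with amplitude $\sqrt{W(b,w)}$, where

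$$W(b,w)=\frac{(b)_w\,(d-b)_{L-w}}{(d)_L}$$

and $(\cdot)_w$ is a falling factorial. Put $p=2\mu/d$. Since $L\le d/2$ and $Lp\le2d^{-1/4}\le\frac12$,

$$W(b,w)\le\Big(\frac{\mu}{d-L}\Big)^w\le p^w\le2p^w(1-p)^{L-w}.\tag{15}$$

Prepare each spin in $\sqrt{1-p}\,|\alpha\rangle+\sqrt p\,|\beta\rangle$, count $w$, and use a flag to require $w<\mu$. A table with $O(\mu^2)$ entries supplies the factor $[W/(2p^w(1-p)^{L-w})]^{1/2}$, which is at most one by Eq. (15). Subtract $w$ from $b$ and uncompute $w$.

This applies the required isometry with prefactor $1/\sqrt2$, which we amplify. Both the run and the addition cost $O(\mu^2\log2\mu)$ gates and depth $O(\mu^2)$. They need a window of $O(\mu^2)=O(\sqrt d)$ sites, which is available for large $d_*$.

### F. Total circuit cost and examples

Between stages, the register occupies the work qubits of sites $k,k-1,\dots$. It fits there because $b\le k$. We initialize it to $b_N$ and repeat the following rule until $k=0$.

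1. If $d_k<d_*$, apply Eq. (1) at one site, using a unitary on a bounded number of qubits.
2. If $d_*\le d_k<\mu_k^4$, process one block as in Sec. IV D.
3. Otherwise, use Sec. IV E. Process the next $\mu_k^2$ sites if they are all removals. If they are not, process the sites up to and including the first addition, and call this an *interrupted* stage.

At $k=0$ the register is zero, and the data qubits hold $|\Phi\rangle$.

Let $\nu_i=\min(d_i+1,\mu_i)$. Every stage that is not interrupted has depth proportional to its number of sites, and costs $O(\log2\nu_i)$ gates at each of its sites $i$. In case 2 this holds because $\nu_i\ge d_k^{1/4}$ throughout the block. In case 3 it holds because $\nu_i=\mu_k$ throughout the run.

An interrupted stage increases $\mu$ by one and requires $\mu^4\le N$. All such stages together cost

$$\sum_{\mu\le N^{1/4}}O(\mu^2\log2\mu)=O(N)$$

gates. The total depth is thus $O(N)$, and the total gate count is $O(\sum_k\log2\nu_k)$.

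It remains to compare $\nu_k$ with $\chi_k$. If $N-k\ge b_N$, then $b_N+A_k\le2(N-k)$, and Eq. (2) gives $\nu_k\le2\chi_k$. The other $b_N$ sites have $\chi_k=N-k+1$ and $\nu_k\le2b_N$. Since $b_N!\ge b_N^{b_N/2}$, their contribution satisfies

$$\sum\log2\nu_k\le b_N\log4b_N\le2\log(2^{b_N}b_N!)=2\sum\log2\chi_k .$$

Hence $\sum_k\log2\nu_k\le2\mathcal G$, which proves the first statement of Sec. III. Table I lists the main examples.

**Table I.** Gate counts for exact preparation on a line. All circuits in the last column have depth $O(N)$.

| State | Earlier circuits | Optimal count (this work) |
|---|---|---|
| Bond-breaking singlet $\mathcal O^{N,1}_{0,0}$ | $O(N^2)$ [1] | $\Theta(N\log N)$ |
| Dicke state of weight $1\le w\le N/2$ | $O(Nw)$ [2] | $\Theta(N\log(w+1))$ |
| Any genealogical singlet | $O(N^2)$ [3] | $\Theta(\sum_k\log(4S_k+2))$ |
| Any genealogical CSF | $O(N^2)$ [3] | $\Theta(\mathcal G)$ |

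For pure spin systems, our $N$ work qubits count as ancillas. The circuits of Refs. [2–4] need none.

## V. Optimality of the circuits

For each $k<N$, choose a link of the line between sites $k$ and $k+1$, and let $G_k$ be the number of gates on that link. Each such gate multiplies the Schmidt rank by at most four, so $G_k\ge\frac12\log\chi_k$. The links are distinct, and the total count therefore obeys $G\ge\frac12\sum_k\log\chi_k$.

Every site must also be acted on, because it starts empty and ends occupied. Hence $G\ge N/2$. Averaging the two bounds gives $G\ge\mathcal G/4$, the second statement of Sec. III.

For singlets the bound survives approximation. The reduced state of the first $k$ spins is rotationally invariant on one multiplet, so all $\chi_k$ Schmidt coefficients are equal. A state of Schmidt rank at most $4^{G_k}$, or a mixture of such states, then has squared overlap $F\le4^{G_k}/\chi_k$ with the target. For $|\mathcal O^{N,1}_{0,0}\rangle$ and any fixed $F>0$, this gives

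$$G\ge\tfrac12N\log N-O(N).\tag{16}$$

The depth is also optimal for this state. The spins on sites $1$ and $N$ have a nonzero connected correlation, so their backward light cones must meet. This requires depth $\Omega(N)$.

## VI. Conclusions and discussion

We have shown that the Schmidt ranks of a genealogical CSF determine its nearest-neighbour gate complexity up to a universal constant. For the spin-coupled states of Ref. [1], the count falls from $O(N^2)$ to $\Theta(N\log N)$ at linear depth. Equation (16) shows that accepting a constant error cannot improve this scaling.

The result is asymptotic. Nested amplitude amplification makes the constants large, and we do not claim an advantage over Ref. [1] for molecules with a few tens of open shells. Exactness relies on continuous rotation angles, as it does in the earlier circuits.

Our optimality statement concerns a line on which the orbitals appear in their coupling order. The upper bound applies to any architecture containing such a line, but richer connectivity can allow fewer gates [4]. Whether the entanglement bound can be attained for general coupling trees remains open.

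## Appendix A: Elementary routines on a line

**Small circuits.** A circuit with $\operatorname{polylog}n$ gates on $\operatorname{polylog}n$ adjacent qubits is $n$-cheap after routing. This covers arithmetic and exact Fourier transforms on $O(\log n)$ bits.

**Sweeps.** Swap a register of $q=O(\log n)$ qubits past $O(n)$ others, with its qubits following one another in a pipeline. This takes $O(nq)$ gates and depth $O(n+q)$, and a return trip restores all positions.

Every register qubit meets every other qubit, and any two-qubit gate can be applied at the meeting. A sweep can therefore rotate each qubit about a fixed axis, by a site-dependent affine function of the register bits. It can also move the register into distant zero qubits, by exchanging it with them before the return trip.

**Counting and reflections.** A counter in the Fourier basis can be swept past selected qubits with controlled phases [20]. This counts how many of them are in specified states. Counting, applying a conditional sign and uncomputing reflects about the all-zero state of these qubits. A comparison such as $b\le d$ can be included in the condition. We reserve separate scratch qubits for these reflections. They return to zero on every input.

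**Tables.** An $R_y$ rotation with an arbitrary angle for each value of $q$ adjacent control bits costs $O(2^q)$ local gates [21]. The Gray-code circuit has $2^q$ rotations and $O(2^{q-i})$ CNOTs from the $i$th nearest control. Routing these costs $\sum_iO(i\,2^{q-i})=O(2^q)$.

For $2^q=O(n)$, we can run $O(\log n)$ tables in parallel on separate copies of the index. In particular, we can load any $O(\log n)$-bit function of the index. A cascade of tables prepares any $q$-qubit state with nonnegative amplitudes using $O(2^q)$ gates.

**Exact amplification.** We use the following result [14]. Let $U$ be unitary and let $\Pi,\Pi'$ be projectors. Suppose that $\Pi'U\Pi=\lambda J$, where $J^\dagger J=\Pi$ and $\lambda=\sin\frac{\pi}{4m+2}$. Then

$$\big[-U(2\Pi-1)U^\dagger(2\Pi'-1)\big]^m\,U\Pi=J .$$

One extra flag reduces any known $\lambda$ to this form, with $m=O(1/\lambda)$. All our projectors are of the kind treated under counting and reflections.

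## Appendix B: Circuit for the coherent-state isometry

We assume only that $d+3\le Q\le5d$, which covers both $V_d$ and $V_{d'}$. Define

$$\psi_b(j)=\sqrt{\omega_j(d+1)\tbinom db}\,\cos^{d-b}\vartheta_j\,\sin^b\vartheta_j .$$

The quadrature rule gives $\sum_j\psi_b(j)^2=1$. It suffices to implement $|b\rangle\mapsto|b\rangle\sum_j\psi_b(j)|j\rangle$, because a Fourier transform modulo $Q$ on $b$ then gives Eq. (9).

### 1. A dominating distribution

Put $\theta=\arcsin\sqrt{b/d}$, $s=\sqrt d\sin2\theta$ and $t=\sqrt d\,|\vartheta_j-\theta|$.

The Fourier series $\frac\pi2|\sin x|=1-2\sum_{m\ge1}\cos(2mx)/(4m^2-1)$ and Eq. (8) give

$$\omega_j\le\frac1Q\Big(\frac\pi2\sin2\vartheta_j+\frac1{Q+1}\Big)\le\frac{\pi(1+s)(1+t)}{Q\sqrt d}.$$

The second inequality uses $\sin2\vartheta_j\le\sin2\theta+2|\vartheta_j-\theta|$.

The weighted arithmetic–geometric mean inequality gives

$$\Big(\frac{\cos\vartheta_j}{\cos\theta}\Big)^{2(d-b)}\Big(\frac{\sin\vartheta_j}{\sin\theta}\Big)^{2b}\le\cos^{2d}(\vartheta_j-\theta)\le e^{-t^2},$$

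where factors with exponent zero are omitted. Stirling's bound gives

$$\tbinom db\cos^{2(d-b)}\theta\,\sin^{2b}\theta\le\min\Big(1,\sqrt{\tfrac{d}{2\pi b(d-b)}}\Big)\le\frac2{1+s}.$$

Together, these imply

$$\psi_b(j)^2\le\frac{4\pi\sqrt d}{Q}(1+t)\,e^{-t^2}.\tag{B1}$$

Let $j_b$ index a node nearest to $\theta$, so that $|\vartheta_{j_b}-\theta|\le\pi/(4Q)$. Let $h=j-j_b\bmod Q$, and write $\|h\|=\min(h,Q-h)$. Take the fixed distribution $P(h)\propto e^{-\sqrt d\|h\|/Q}$.

Its normalizing sum is at most $3Q/\sqrt d$, and $\sqrt d\|h\|/Q\le t+1$. Using Eq. (B1) and $1+t\le e^t$, we find

$$\frac{\psi_b(j)^2}{P(h)}\le12\pi e^{-t^2+2t+1}\le12\pi e^2<17^2.\tag{B2}$$

### 2. Exact acceptance amplitude

Prepare $\sum_h\sqrt{P(h)}|h\rangle$ and compute $j$ from $h$ and $b$. By Eq. (B2), $\psi_b(j)/(17\sqrt{P(h)})=e^{-E}$ with $E\ge0$. The exponent separates as

$$E=E_1(b)+E_2(j)+E_3(h)+b\,E_4(j),$$

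where

$$E_1=\ln17-\tfrac12\ln\big[(d+1)\tbinom db\big],\qquad E_2=-\tfrac12\ln\omega_j-d\ln\cos\vartheta_j,$$

$$E_3=\tfrac12\ln P(h),\qquad E_4=-\ln\tan\vartheta_j .$$

Each function has $O(d)$ values, all of magnitude $O(d\log d)$. Write $E_i=\tilde E_i+\delta_i$, where $\tilde E_i$ is a multiple of $1/Q$ and $0\le\delta_i<1/Q$. Load the four $\tilde E_i$ from tables, and compute $\tilde E=\tilde E_1+\tilde E_2+\tilde E_3+b\tilde E_4$.

Since $\tilde E\ge E-(d+3)/Q\ge-1$, every factor in

$$e^{-E-1}=e^{-(\tilde E+1)}\,e^{-\delta_1(b)}\,e^{-\delta_2(j)}\,e^{-\delta_3(h)}\prod_m e^{-2^m b^{(m)}\delta_4(j)}$$

is at most one. Here $b^{(m)}$ is bit $m$ of $b$.

The first factor needs one controlled flag rotation for each bit of the nonnegative integer $Q(\tilde E+1)$. The others are $O(\log d)$ tables with $O(d)$ entries. Thus no rounding error remains.

Uncompute the arithmetic, and erase $h$ using $j$ and $b$. With all flags zero, the amplitude is $\psi_b(j)/(17e)$. Exact amplification completes the $d$-cheap circuit.

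## Appendix C: Circuit for the counter-dependent amplitudes

We implement Eq. (13) with counters modulo $2^q$, where $q=\lceil\log(2B+1)\rceil$. Divide the block into segments of between $Kq$ and $2Kq$ sites. The constant $K$ is chosen so that the work qubits of one segment hold the fixed number of $q$-bit registers used below.

We interleave these registers by bit significance. Ripple-carry additions, controlled increments, comparisons and zero tests then take $O(q)$ local gates. Moving one control qubit across a segment also takes $O(q)$ gates.

**Initial counter values.** In parallel, each segment computes its own number of births minus deaths, using $O(q^2)$ gates.

We then pass from each segment to the next, copying $C-1$ and computing the counter value at the start of the next segment. One pass consists of a permutation of $O(q)$ adjacent qubits, a ripple-carry addition and copy, and the inverse permutation. By odd–even transposition, it takes $O(q^2)$ gates and depth $O(q)$. There are $O(B/q)$ passes.

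**Amplitudes.** All segments now process their own sites in parallel, updating their counters as they go. At a removal site $i$, after the update, we proceed as follows.

1. Prepare a uniform superposition of integers $0\le\rho<C$, using Hadamard gates controlled by the bits of $C-1$. Prepare a coin qubit with probability $C/(d_i+1+C)$ of being one.
2. If the site is a birth or the coin is one, flip a reject bit when $\rho$ is at least the counter.
3. Invert step 1.

Projecting $\rho$, the coin and the reject bit onto zero multiplies the amplitude by the probability of no rejection, as in Ref. [22]. At a birth the counter is $1+c_i$, so this probability is $(1+c_i)/C$. Otherwise it is

$$\frac{d_i+1}{d_i+1+C}+\frac{C}{d_i+1+C}\cdot\frac{c_i}{C}.$$

Both values agree with Eq. (13).

**Reusing the flags.** After each removal site, we increment a failure counter unless $\rho$, the coin and the reject bit are all zero. This is the compression gadget of Ref. [23]. For large $d_*$ we have $2Kq<2^q$, so the counter cannot wrap around. Its final value is zero only on the branch that passed every projection. We treat its qubits as flags.

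Finally, we undo the counter updates and the initial passes. The work within segments takes $O(q^2)$ gates per segment and depth $O(q^2)$ overall. The total is $O(Bq)$ gates and depth $O(B+q^2)=O(B)$, as required.

## References

[1] D. Marti-Dafcik, H. G. A. Burton and D. P. Tew, *Spin coupling is all you need: Encoding strong electron correlation in molecules on quantum computers*, arXiv:2404.18878.

[2] A. Bärtschi and S. Eidenbenz, *Deterministic preparation of Dicke states*, arXiv:1904.07358.

[3] W. Tao, J. Wang and F. Zuo, *Deterministic preparation of arbitrary spin eigenfunctions*, arXiv:2608.22892.

[4] Y. Huang, W. Zi, J. He, Z. Ye and S. Zheng, *Ancilla-free exact Dicke-state synthesis with optimal size and depth*, arXiv:2611.27640.

[5] J. Eisert, *Entangling power and quantum circuit complexity*, arXiv:2104.03332.

[6] R. Pauncz, *Spin Eigenfunctions: Construction and Use* (Plenum, 1979).

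[7] C. Schön, E. Solano, F. Verstraete, J. I. Cirac and M. M. Wolf, Phys. Rev. Lett. **95**, 110503 (2005).

[8] D. Bacon, I. L. Chuang and A. W. Harrow, Phys. Rev. Lett. **97**, 170502 (2006).

[9] J. Burkat and N. Fitzpatrick, *The quantum Paldus transform: Efficient circuits with applications*, arXiv:2506.09151.

[10] M. L. Sims-Goh, F. Hasselgren and H. Jnane, *Spin-adapted state preparation for quantum chemistry*, arXiv:2611.30014.

[11] *An efficient quantum Fourier transform over SU(2)*, arXiv:2612.17727.

[12] F. A. Berezin, Commun. Math. Phys. **40**, 153 (1975).

[13] M. Ozols, M. Roetteler and J. Roland, *Quantum rejection sampling*, arXiv:1103.2774.

[14] G. Brassard, P. Høyer, M. Mosca and A. Tapp, arXiv:quant-ph/0005055; D. W. Berry, A. M. Childs, R. Cleve, R. Kothari and R. D. Somma, arXiv:1312.1414; A. Gilyén, Y. Su, G. H. Low and N. Wiebe, arXiv:1806.01838.

[15] *Efficient quantum Hahn and Jacobi transforms via Clebsch–Gordan coupling*, arXiv:2612.37284.

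[16] J. Schwinger, *On Angular Momentum*, Report NYO-3071 (1952).

[17] J. R. Goldman, J. T. Joichi and D. E. White, Proc. Am. Math. Soc. **52**, 485 (1975).

[18] B. Koczor, R. Zeier and S. J. Glaser, *Continuous phase spaces and the time evolution of spins: star products and spin-weighted spherical harmonics*, arXiv:1808.02697.

[19] L. Fejér, Math. Z. **37**, 287 (1933); J. Waldvogel, BIT Numer. Math. **46**, 195 (2006).

[20] T. G. Draper, *Addition on a quantum computer*, arXiv:quant-ph/0008033.

[21] V. Bergholm, J. J. Vartiainen, M. Möttönen and M. M. Salomaa, Phys. Rev. A **71**, 052330 (2005).

[22] Y. R. Sanders, G. H. Low, A. Scherer and D. W. Berry, Phys. Rev. Lett. **122**, 020502 (2019).

[23] G. H. Low and N. Wiebe, *Hamiltonian simulation in the interaction picture*, arXiv:1805.00675.
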